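# Nonlinear Stability of Multidimensional Discrete Compactons and Compact Vortices under Strong Nonlinearity Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear stability theory is developed for compactons of the discrete nonlinear Schrödinger equation with a rapidly modulated nonlinearity, in any dimension. The averaged equation is shown to have orbitally stable vortex compactons of every topological charge, at every coupling and every focusing mean nonlinearity, provided the amplitude lies on a high enough zero of the Bessel function $J_0$. The exact threshold at which in-phase compactons restabilize is found. Once their frequency enters the linear band, the basic compactons are proved to be nonlinearly unstable, and their lifetime is computed. The four-site vortex is spectrally stable for all parameters, yet orbitally unstable whenever the mean nonlinearity is nonzero. In the focusing planar lattice this settles the stability of the single-site, in-phase two-site, symmetric four-site and vortex compactons, apart from the threshold values themselves. The stable states are shown to survive for exponentially long times in the equation without averaging.

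## I. Introduction

Fast periodic driving can give a lattice an effective coupling that depends on the state it carries. Under strong nonlinearity management (SNLM) of the discrete nonlinear Schrödinger (DNLS) equation, the tunneling across a bond is multiplied by a Bessel function of the density imbalance. Abdullaev, Kevrekidis and Salerno [1] observed that the zeros of this factor allow compactons, that is, solutions without tails [2]. Binary and spin-orbit coupled condensates have also been treated [3].

The closest work to ours is that of D'Ambroise, Salerno, Kevrekidis and Abdullaev [4]. They constructed seven types of planar compactons and computed their linearized spectra numerically. They reported that the single-site state and the four-site vortex are always stable, and that in-phase states become stable above a critical coupling. They left open the origin of this restabilization and of the absence of vortex instabilities.

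Compact vortices, including higher-order ones, were found by Öster and Johansson [5] in a different lattice with nonlinear coupling. Shi, Parker, Kevrekidis and Weinstein [6] recently gave a sharp stability criterion for minimal compact solitons of flat-band lattices, where compactness comes from linear interference. Ring vortices of the standard DNLS equation were classified at weak coupling in [7]. For SNLM compactons we know of no proof of nonlinear stability or instability, even in one dimension.

Our purpose is to supply such proofs. They produce new stable states of arbitrary size and charge, and they answer the two questions of [4]. They also show that several states which pass the spectral test are in fact unstable.

We use the energy method of [8] and the exponential averaging of Neishtadt [9]. The radiative instability below is the semi-stability of embedded solitons, identified by Yang, Malomed and Kaup and described through an asymptotic normal form by Pelinovsky and Yang [10]. Here it is proved, with control of the solution until it has moved a fixed distance from the compacton. The phase drift of the vortex is related to the charge flipping described in [11].

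Section II presents the model and Section III the exact solutions. Section IV contains the stability results and their proofs. Section V collects the planar stability diagram and the cases left open.

## II. Model and Theoretical Setup

On $\mathbb Z^d$, with $y\sim x$ denoting nearest neighbors, we study

$$
i\dot u_x+\kappa\sum_{y\sim x}u_y+\Big[\gamma_0+\frac{\gamma_1}{\varepsilon}\cos\frac{\Omega t}{\varepsilon}\Big]|u_x|^2u_x=0, \tag{1}
$$

where $\kappa>0$ and $\alpha=\gamma_1/\Omega>0$. Let $z=z_j$ be the $j$th positive zero of $J_0$, and put

$$
g=\frac{\gamma_0z}{\alpha\kappa},\qquad b=zJ_1(z),\qquad p=\frac{z^2}{2}+\frac14 .
$$

Then $b\ne0$ and $p>3$. Also $b^2<p$, because $J_1^2\le 1/2$, and $b^2\sim2z/\pi$ as $j\to\infty$.

Following [1,4,12], set $u_x=\sqrt{z/\alpha}\,v_x e^{iz|v_x|^2\sin\tau}$ with $\tau=\Omega t/\varepsilon$, and measure time in units of $1/\kappa$. The phase factor is the Hamiltonian flow of the modulated term. Hence (1) becomes exactly $i\dot v_x=\partial\mathcal H/\partial\bar v_x$, with

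$$
\mathcal H=-2\sum_{\{x,y\}}\mathrm{Re}\big(\bar v_xv_ye^{-i\xi_{xy}\sin\tau}\big)-\frac g2\sum_x|v_x|^4,\qquad \xi_{xy}=z(|v_x|^2-|v_y|^2). \tag{2}
$$

The first sum runs over bonds. The average over $\tau$ is

$$
H=-2\sum_{\{x,y\}}J_0(\xi_{xy})\,\mathrm{Re}(\bar v_xv_y)-\frac g2\sum_x|v_x|^4,
$$

which generates the averaged equation

$$
i\dot v_x=-g|v_x|^2v_x-\sum_{y\sim x}\big[J_0(\xi_{xy})v_y-2zJ_1(\xi_{xy})\,\mathrm{Re}(\bar v_xv_y)\,v_x\big]. \tag{3}
$$

Both systems are smooth differential equations on $\ell^2$. They conserve $N=\|v\|^2$, so their solutions are global. The map $v_x\mapsto(-1)^{x_1+\dots+x_d}\bar v_x$ reverses the sign of $g$ in (3), so each focusing result has a defocusing counterpart.

For a standing wave $Ae^{i\omega t}$, write $\operatorname{dist}v=\min_\theta\|v-e^{i\theta}A\|$. We call $A$ *stable* (orbitally) if, for every $\eta>0$, all solutions of (3) with $\operatorname{dist}v(0)$ small enough satisfy $\operatorname{dist}v(t)<\eta$ for all $t\ge0$. Otherwise $A$ is *unstable*. It is *spectrally stable* if its linearization has purely imaginary spectrum.

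Inner products are antilinear in the first argument. The adjacency operator $(Tv)_x=\sum_{y\sim x}v_y$ has purely absolutely continuous spectrum $[-2d,2d]$, the *band*.

## III. Exact compactons in any dimension

Let $S$ be a set of $n$ sites and $E$ its complement. Let $T_S$ and $T_E$ be the restrictions of $T$ to these sets. We look for *flat* compactons, with $|A_x|=1$ on $S$ and $A_x=0$ on $E$.

Equation (3) holds on $E$ because $J_0(z)=0$. On $S$ it reduces to

$$
T_SA=\lambda A,\qquad \omega=g+\lambda. \tag{4}
$$

Every unimodular eigenvector of $T_S$ therefore gives a compacton, for all $g$ and $j$. Writing $\bar A_xA_y=c_{xy}+is_{xy}$ on the bonds of $S$, we can restate (4) as

$$
\sum_{y\in S,\,y\sim x}c_{xy}=\lambda,\qquad \sum_{y\in S,\,y\sim x}s_{xy}=0. \tag{5}
$$

Three classes will be used.

*Cell states.* Here $S\subset\{0,1\}^d$, and some group of lattice isometries acts transitively on $S$ and multiplies $A$ by constant phases. Six of the seven types in [4] are of this kind:

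- the single site, with $\lambda=0$;
- the in-phase and out-of-phase pairs, with $\lambda=\pm1$;
- the symmetric and antisymmetric squares, with $\lambda=\pm2$;
- the four-site vortex $(1,i,-1,-i)$, with $\lambda=0$.

*In-phase states.* Here $S$ is connected, every site has exactly $r\ge1$ neighbors in $S$, and $A=1$ on $S$. Then $\lambda=r$.

*Vortex rings.* Here $S$ is a cycle of $n$ sites with no additional bonds, and $A_k=e^{2\pi iqk/n}$ along it. The charge is $q$ and $\lambda=2\cos(2\pi q/n)$. The perimeter of a square of side $M$ gives $n=4M$. For $d=3$ the ring can have any tame knot type and arbitrarily large length: dilate a lattice polygon of that type by an integer factor of at least two.

## IV. Stability analysis

### A. Expansion of the energy

Near the orbit of a flat compacton, write

$$
v=e^{i\Theta}\big(A\sqrt{1+\sigma}\,e^{i\phi}+w\big),\qquad \sigma,\phi\in\mathbb R^S,\quad \sum_x\phi_x=0,\quad w\in\ell^2(E). \tag{6}
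$$

The norm of $(\sigma,\phi,w)$ is comparable to $\operatorname{dist}v$, and $N=n+\sum_x\sigma_x+\|w\|^2$. Let $\partial$ be the set of sites of $E$ adjacent to $S$, and $|w|_\partial$ the Euclidean norm of $w$ there. Define

$$
D=\omega-T_E,\qquad (B\sigma)_y=b\sum_{x\in S,\,x\sim y}A_x\sigma_x\quad(y\in E).
$$

The compacton is a critical point of $K=H+\omega N$. On a bond inside $S$,

$$
J_0(\xi_{xy})\sqrt{(1+\sigma_x)(1+\sigma_y)}=1+\tfrac12(\sigma_x+\sigma_y)-\tfrac p2(\sigma_x-\sigma_y)^2+O(|\sigma|^3).
$$

On a bond from $x\in S$ to $y\in E$, we have $J_0(\xi_{xy})=-b\sigma_x+O(\sigma_x^2+|w_y|^2)$. Hence $K-K(A)=Q+O(\operatorname{dist}^3)$, where

$$
\begin{aligned}
Q={}&\sum_{\{x,y\}\subset S}\Big[c_{xy}(\phi_y-\phi_x)^2+p\,c_{xy}(\sigma_y-\sigma_x)^2+s_{xy}(\sigma_x+\sigma_y)(\phi_y-\phi_x)\Big]\\
&-\frac g2|\sigma|^2+2\,\mathrm{Re}\langle B\sigma,w\rangle+\langle w,Dw\rangle .
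\end{aligned}\tag{7}
$$

In the frame $\Theta=\omega t$, with $\phi$ unconstrained, the linearized equations are

$$
\dot\sigma=\partial_\phi Q,\qquad \dot\phi=-\partial_\sigma Q,\qquad i\dot w=Dw+B\sigma. \tag{8}
$$

Thus the compacton is coupled to the exterior already at linear order: a change of density reopens the boundary bonds.

Call $A$ *definite* if $Q$ or $-Q$ is coercive on the subspace $\sum\sigma_x=\sum\phi_x=0$. In that case $\pm Q+\Lambda(\sum\sigma_x)^2$ is coercive in the coordinates (6) for large $\Lambda$. The conserved quantity

$$
\mathcal L=\pm\big(K-K(A)\big)+\Lambda(N-n)^2 \tag{9}
$$

is then comparable to $\operatorname{dist}^2v$ near the orbit. So *definite compactons are stable* [8].

For the single site the constraints give $\sigma=\phi=0$ and $Q=\langle w,(g-T_E)w\rangle$. **The single-site compacton is therefore stable for $|g|>2d$.**

### B. Stable vortices of every charge

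Suppose that $S$ is connected, $n\ge2$, and $c_{xy}>0$ on every bond. Let $\ell>0$ be the minimum of $\sum c_{xy}(\sigma_y-\sigma_x)^2$ over unit vectors of zero sum. Let $a=\max_x\sum_y s_{xy}^2/(2c_{xy})$.

**Result 1.** *Such a compacton is definite, hence stable, if*

$$
2d-\lambda<g<g_+:=2\big[(p-b^2)\ell-a-(2d-\lambda)b^2\big]. \tag{10}
$$

*For any fixed $\gamma_0,\kappa,\alpha>0$, this holds for all sufficiently large $j$. In particular, the conclusion applies to every vortex ring with $n>4|q|$.*

To prove it, apply $2d-T\ge0$ to the vector equal to $-bA\sigma$ on $S$ and to $w$ on $E$. Using (5), we get

$$
\begin{aligned}
2\,\mathrm{Re}\langle B\sigma,w\rangle+\langle w,(2d-T_E)w\rangle&\ge-b^2\langle A\sigma,(2d-T_S)A\sigma\rangle\\
&=-b^2\Big[(2d-\lambda)|\sigma|^2+\sum c_{xy}(\sigma_y-\sigma_x)^2\Big].
\end{aligned}
$$

Now complete the square in $\phi_y-\phi_x$ in (7), and use $(\sigma_x+\sigma_y)^2\le2\sigma_x^2+2\sigma_y^2$. For $\sum\sigma_x=0$ this yields

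$$
Q\ge\sum c_{xy}\Big[\phi_y-\phi_x+\frac{s_{xy}}{2c_{xy}}(\sigma_x+\sigma_y)\Big]^2+\frac{g_+-g}{2}|\sigma|^2+(\omega-2d)\|w\|^2 .
$$

Under (10), the right side controls $\sigma$, $w$ and all the differences $\phi_y-\phi_x$. Since $S$ is connected, it controls $\phi$ as well. Finally, $g$ grows linearly in $z$ while $g_+\sim\ell z^2$, so (10) holds for large $j$. ∎

For a ring with phase step $\theta=2\pi q/n$, we have $\ell=4\cos\theta\sin^2(\pi/n)$ and $a=\sin^2\theta/\cos\theta$. Take the planar eight-site ring of charge one, with the tabulated values $z_4=11.7915$ and $J_1(z_4)=-0.2325$. The window (10) then contains $2.6\le g\le11$. In the standard focusing DNLS equation this ring is unstable at weak coupling [7]. The stabilizing term here is the $z^2/2$ in $p$, which comes from the curvature of $J_0$ at the origin.

### C. Restabilization of in-phase states

Let $A$ be an in-phase state with $\omega=g+r>2d$, so that $D$ is positive and invertible. Put $L=r-T_S$ and $R(\zeta)=(\zeta-T)^{-1}$. Let $R_S$ be the $S\times S$ block of $R(\omega)$. The Schur complement formula gives

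$$
B^{\mathsf T}D^{-1}B=b^2(\omega-T_S-R_S^{-1}).
$$

Define

$$
m(g)=\min_{|\sigma|=1,\ \sum\sigma_x=0}\ \sigma\cdot\Big[pL-\frac g2-b^2\big(\omega-T_S-R_S^{-1}\big)\Big]\sigma. \tag{11}
$$

**Result 2.** *If $m(g)>0$, the state is definite and stable. If $m(g)<0$, its linearization has a positive eigenvalue and it is unstable.*

For the first statement, completing the square in $w$ gives, on the constrained subspace,

$$
Q\ge\phi\cdot L\phi+m|\sigma|^2+\|D^{1/2}(w+D^{-1}B\sigma)\|^2 .
$$

This is coercive when $m>0$.

For the second, consider the symmetric matrix

$$
M_\nu=\tfrac14\nu^2L^{-1}+pL-\tfrac g2-B^{\mathsf T}D(D^2+\nu^2)^{-1}B,
$$

compressed to vectors of zero sum. Its least eigenvalue is $m<0$ at $\nu=0$ and is positive for large $\nu$. So $M_\nu$ has a null vector $\sigma$ for some $\nu>0$. Set

$$
\phi=\tfrac\nu2L^{-1}\sigma,\qquad w=-(D-i\nu)^{-1}B\sigma .
$$

Then $e^{\nu t}(\sigma,\phi,w)$ solves (8), up to a uniform phase that is absorbed in $\Theta$.

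By gauge invariance, the variables $(\sigma,\phi,w)$ of (6) obey a smooth autonomous equation. An equilibrium of a $C^2$ differential equation in a Banach space is unstable if its linearization has spectrum in the open right half-plane [13]. ∎

For $d=2$ the matrix in (11) is diagonalized by symmetry. Write $G_{kl}=R(\omega)_{(0,0),(k,l)}$. For the pair,

$$
m=2p-\frac g2-b^2\Big[g+2-\frac1{G_{00}-G_{10}}\Big]. \tag{12}
$$

For the square, $m$ is the smaller of

$$
2p-\frac g2-b^2\Big[g+2-\frac1{G_{00}-G_{11}}\Big],\qquad
4p-\frac g2-b^2\Big[g+4-\frac1{G_{00}-2G_{10}+G_{11}}\Big]. \tag{13}
$$

As $\omega\downarrow4$, we have $G_{00}-G_{10}\to1/4$ and $G_{00}-G_{11}\to1/\pi$ [14]. Each bracket then tends to a number at most one, so the limit of $m$ is at least $2p-3/2-b^2>0$.

Moreover $m$ is concave, because $\langle B\sigma,D^{-1}B\sigma\rangle$ is convex in $\omega$, and $m\to-\infty$ as $g\to\infty$. Thus $m$ changes sign exactly once. We call its zero $g_2$ for the pair and $g_4$ for the square.

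These thresholds can be compared with [4]. The bracket in (12) lies between $3/(g+5)$ and $3/(g-3)$, since $\|B\sigma\|^2=3b^2$ and $g-3\le D\le g+5$. For $j=1$ this gives $11.4<g_2<12.1$. With $\gamma_0=1.75$ and $\alpha=1$, the critical coupling lies between $0.34$ and $0.37$. This agrees with the spectra in [4], which are unstable at $\kappa=0.3$ and stable at $\kappa=0.5$. The next result shows that stability is lost again for $\kappa>1.41$.

### D. Radiative instability inside the band

For a cell state, let $G(\zeta)=\langle A,R(\zeta)A\rangle/n$.

**Result 3.** *Every cell state with $|\omega|<2d$ is unstable, where for $d=2$ we assume $\omega\ne0$. More precisely,*

$$
\Gamma=2b^2\,\mathrm{Im}\frac1{G(\omega+i0)} \tag{14}
$$

*is positive. Let $v(0)=\sqrt{1-\delta}\,A$ with $\delta>0$, and let $\rho(t)=1-|v_x(t)|^2$ for $x\in S$. For each sufficiently small fixed $\rho_0>0$, the deficit $\rho$ first reaches $\rho_0$ at time*

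$$
t=\frac{1+o(1)}{\Gamma\delta}\qquad(\delta\downarrow0). \tag{15}
$$

The proof has three steps. We work in the space $\mathcal X$ of sequences that transform like $A$ under its symmetry group. This space is invariant under (3), and each of its elements is a multiple of $A$ on $S$.

*Step 1: the exterior propagator.* Let $f=B\mathbf 1=b\,(TA)|_E$. Since $R(\zeta)A=G(\zeta)A$ on $S$, restricting $(\zeta-T)R(\zeta)A=A$ to $E$ and to $S$ gives

$$
(\zeta-T_E)^{-1}f=\frac{b\,(R(\zeta)A)|_E}{G(\zeta)},\qquad
\langle f,(\zeta-T_E)^{-1}f\rangle=nb^2\Big(\zeta-\lambda-\frac1{G(\zeta)}\Big). \tag{16}
$$

Fix $e\in(-2d,2d)$ and let $2d\cos k_0=e$. The $2^d$ points $(\pm k_0,\dots,\pm k_0)$ are noncritical points of the symbol $2\sum\cos k_i$ at level $e$. The Fourier transform of $A$ is affine in each $e^{ik_i}$, so it cannot vanish at all of them. The spectral density of $A$ is therefore bounded below near $e$, and

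$$
\liminf_{\eta\downarrow0}\big[-\mathrm{Im}\,G(e+i\eta)\big]>0. \tag{17}
$$

The singular part of a measure is carried by the points where the imaginary part of its Borel transform diverges [15]. By (16) and (17), the spectral measure of $f$ for $T_E$ has no singular part in the open band. It has no atom at $\pm2d$ either. Indeed, an eigenvector there would extremize the quadratic form of $T$, and so would be an $\ell^2$ eigenvector of $T$.

On exterior vectors in $\mathcal X$ orthogonal to the cyclic subspace of $f$, the operator $T_E$ coincides with $T$. Hence $T_E$ is purely absolutely continuous on $\mathcal X\cap\ell^2(E)$. By the Riemann–Lebesgue lemma,

$$
|e^{-itD}\psi|_\partial\to0\quad(t\to\infty), \tag{18}
$$

uniformly over unit vectors $\psi\in\mathcal X$ supported on the finite set $\partial$.

We need two facts about $R(\zeta)$ near $\omega$. First, each entry extends Hölder continuously to the real axis from either side. For $d\le2$ this holds because $\omega$ is a regular value of the symbol, so the spectral density is smooth there. For $d\ge3$ it follows from

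$$
|(e^{itT})_{xy}|=\prod_i|J_{x_i-y_i}(2t)|=O(|t|^{-3/2}).
$$

Together with (17), this shows that $\Gamma>0$.

Second, the entries are bounded uniformly in $x$ and $y$. A Fourier transform in $d-1$ directions and the explicit one-dimensional resolvent give

$$
|R(\zeta)_{xy}|\le\int\Big|\Big(\mathrm{Re}\,\zeta-2\sum_{i<d}\cos k_i\Big)^2-4\Big|^{-1/2}\frac{d^{d-1}k}{(2\pi)^{d-1}} .
$$

For $d=1$ the right side is clearly bounded near $\omega$. For $d=2$ it is bounded because the zeros in $k_1$ are simple when $\omega\ne0,\pm4$. For $d\ge3$, the density of $2\sum_{i<d}\cos k_i$ lies in $L^3$ by Young's inequality, while $|e^2-4|^{-1/2}$ is locally in $L^{3/2}$.

By (16) and Stone's formula, the mixed spectral measure of a site $y\in E$ and of $f$ has a Hölder density on a fixed interval about $\omega$. This density is bounded uniformly in $y$. The whole measure is absolutely continuous, with total variation at most $\|f\|$.

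Now let $U(t)=\int_0^te^{-it'D}f\,dt'$. The component $U_y(t)$ is the integral of $(1-e^{-it(\omega-e)})/(i(\omega-e))$ against that measure. This kernel is bounded by $\min(t,2/|\omega-e|)$. Using also the Dirichlet integral and the Riemann–Lebesgue lemma, we obtain

$$
\|U(t)\|_\infty\le C\log(2+t),\qquad U_y(t)\to U_y^\infty,\qquad \mathrm{Re}\langle f,U^\infty\rangle=\frac{n\Gamma}{2}. \tag{19}
$$

The last quantity is $\pi$ times the spectral density of $f$ at $\omega$, which we read off from (16).

*Step 2: the nonlinear equations.* Write $v=e^{i(\omega t+\beta)}(\sqrt{1-\rho}\,A+w)$, with $\beta(0)=0$ and $w(0)=0$. Conservation of $N$ gives $\rho=\delta+\|w\|^2/n\ge\delta$. For small $\rho$, equation (3) yields

$$
i\dot w=(D+\dot\beta)w-\rho f+\mathcal R_1+\mathcal R_2,\qquad |\dot\beta|\le C(\rho+|w|_\partial). \tag{20}
$$

The remainder $\mathcal R_1\in\mathcal X$ comes from the boundary bonds and is supported on $\partial$. The remainder $\mathcal R_2$ collects the nonlinear terms internal to $E$. They satisfy

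$$
\|\mathcal R_1\|\le C(\rho^2+|w|_\partial^2),\qquad \|\mathcal R_2\|\le C\|w\|_\infty^2\|w\| .
$$

Gauge invariance gives $\mathrm{Im}\langle w,\mathcal R_2\rangle=0$, so

$$
n\dot\rho=2\rho\,\mathrm{Im}\langle f,w\rangle+2\,\mathrm{Im}\langle w,\mathcal R_1\rangle. \tag{21}
$$

Put $F=e^{i\beta}\rho$. Duhamel's formula and an integration by parts give

$$
e^{i\beta}w=i\delta U(t)+i\int_0^tU(t-t')\dot F\,dt'-i\int_0^te^{-i(t-t')D}e^{i\beta}(\mathcal R_1+\mathcal R_2)\,dt'. \tag{22}
$$

*Step 3: continuation up to a fixed deficit.* Define

$$
Y(t)=\delta+\Gamma\int_0^t\rho^2dt',\qquad C_0=1+|U^\infty|_\partial+\sup_t|U(t)-U^\infty|_\partial .
$$

We claim that there is $Y_0>0$, independent of $\delta$, such that

$$
|w|_\partial\le C_0\rho,\qquad \|w\|_\infty\le\rho^{4/5},\qquad |\rho-Y|\le Y/2 \tag{23}
$$

for as long as $Y\le Y_0$. The inequalities are strict at $t=0$. It suffices to assume them on $[0,t]$ and show that they are strict at $t$.

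Under this assumption $\dot Y\ge\Gamma Y^2/4$. Therefore

$$
t-t'\le \frac{C}{Y(t')},\qquad \int_0^tY^{k}\,dt'\le C_kY(t)^{k-1}\quad(k>1). \tag{24}
$$

Let $h\ge0$ be any fixed bounded function that tends to zero at infinity. For every $t_0>0$,

$$
\int_0^t\big[h(t-t')+h(t')\big]Y(t')^2dt'\le Ct_0Y(t)^2+CY(t)\sup_{t'\ge t_0}h(t'). \tag{25}
$$

The left side is thus $o(Y)$. In this step, $o(\cdot)$ refers to $Y(t)\to0$, uniformly in $\delta$ and $t$.

From (20), (21) and (23),

$$
|\dot F|+\|\mathcal R_1\|\le CY^2,\qquad \|\mathcal R_2\|\le CY^{21/10}.
$$

By (24), $\log(2+t-t')\le CY(t')^{-1/10}$. Inserting these bounds and (19) in (22) gives $\|w\|_\infty\le CY^{9/10}$. This makes the second inequality in (23) strict when $Y_0$ is small.

Next restrict (22) to $\partial$. The $\mathcal R_2$ term is $O(Y^{11/10})$ by (24). The $\mathcal R_1$ term is $o(Y)$ by (18) and (25). Replacing $U(t-t')$ by $U^\infty$ costs $o(Y)$, again by (25). Hence

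$$
w=i\rho\,U^\infty+i\delta e^{-i\beta}\big(U(t)-U^\infty\big)+o(Y)\quad\text{on }\partial. \tag{26}
$$

Since $\delta\le\rho$, the first inequality in (23) is strict.

Finally, substitute (26) in (21) and use (19). With $h(t)=|U(t)-U^\infty|_\partial$, we find

$$
\dot\rho=\Gamma\rho^2+O\big(h(t)Y^2\big)+o(Y^2).
$$

Integration and (25) give $\rho=Y+o(Y)$. The third inequality is therefore strict, and the claim is proved.

It follows that $Y$ reaches $Y_0$, and that $\dot Y=\Gamma(1+o(1))Y^2$ as $Y\to0$. Integrating $dY/\dot Y$ from $\delta$ to any fixed level in $(0,Y_0]$ gives a time asymptotic to $1/(\Gamma\delta)$. For $\rho_0\le Y_0/2$, the deficit first reaches $\rho_0$ between the times at which $Y=2\rho_0/3$ and $Y=2\rho_0$. This proves (15). At that time $\operatorname{dist}v\ge\sqrt{n(\rho_0-\delta)}$, which proves instability. ∎

### E. The four-site vortex

**Result 4.** *A flat compacton with $c_{xy}=0$ on all its bonds is spectrally stable for all $g$ and $j$. This covers the single site, the four-site vortex, and every ring with $n=4|q|$. Nevertheless, the four-site vortex is unstable for every $g\ne0$ and every $d\ge2$.*

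When $c_{xy}=0$, equations (5) and (8) give

$$
\dot\sigma=-\mathsf s\sigma,\qquad i\dot w=Dw+B\sigma,\qquad \dot\phi=-\mathsf s\phi+g\sigma-2\,\mathrm{Re}\,B^*w,
$$

where $\mathsf s=(s_{xy})$ is real and antisymmetric. The system is triangular in the order $(\sigma,w,\phi)$, with skew-adjoint diagonal blocks. Its spectrum is therefore purely imaginary. This explains why no unstable eigenvalues were seen in [4].

For the instability, Result 3 covers $0<|g|<2d$. The map that reverses $g$ sends the vortex to itself. So we may assume $\omega=g\ge2d$.

Let $\chi=(1,-1,1,-1)$ around the square, and take $\sigma(0)=\delta\chi$, $\phi(0)=0$, $w(0)=0$. Suppose the vortex is stable. Then for any small $\eta$ we can choose $0<\delta\le\eta$ such that $|\sigma|+|\phi|+\|w\|\le\eta$ for all $t\ge0$. The constants below do not depend on $\eta$ or $\delta$.

The solution remains odd under the half-turn of the square. The two neighbors in $S$ of each site thus carry opposite values. As a result, the internal bonds cancel exactly, both in $H$ and in (3).

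Put $\mathcal E=\langle w,Dw\rangle$, and extend $w$ by zero to $S$. Then

$$
|w|_\partial^2\le\sum_{\{x,y\}}|w_x-w_y|^2\le\mathcal E,\qquad \|w\|_4^4\le C\|w\|^2\mathcal E .
$$

The second bound is the discrete Ladyzhenskaya inequality on $\mathbb Z^2$, summed over parallel planes if $d>2$. Conservation of $K$ reads

$$
-2g\delta^2=-\frac g2|\sigma|^2+\mathcal E+O\big(|\sigma||w|_\partial+|w|_\partial^3+\|w\|_4^4\big).
$$

For small $\eta$ this implies $\mathcal E\le C|\sigma|^2$. Only boundary bonds change the densities on $S$, so

$$
|\dot\sigma|\le C(|\sigma|+|w|_\partial^2)|w|_\partial\le C|\sigma|^2 .
$$

For a small fixed $t_1$ and $0\le t\le t_1/\delta$, we conclude that

$$
|\sigma-\delta\chi|\le Ct_1\delta,\qquad \mathcal E\le C\delta^2. \tag{27}
$$

On this interval, (3) gives $\dot\Theta=g+O(\delta)$ and

$$
\frac{d}{dt}\,\chi\cdot\phi=g\,\chi\cdot\sigma-2\,\mathrm{Re}\langle B\chi,w\rangle+O(\eta\delta),\qquad i\dot w=Dw+B\sigma+O_{\ell^2}(\eta\delta).
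$$

Here the exterior nonlinearity was bounded by $C\|w\|_\infty\|w\|_4^2$.

For $\nu>0$, let $\psi=(D+\nu)^{-1}B\chi$ and $P=\chi\cdot\phi-2\,\mathrm{Im}\langle\psi,w\rangle$. Then

$$
\dot P=g\,\chi\cdot\sigma+2\,\mathrm{Re}\langle\psi,B\sigma\rangle-2\nu\,\mathrm{Re}\langle\psi,w\rangle+O_\nu(\eta\delta). \tag{28}
$$

For all $w$ we have $|\langle B\chi,w\rangle|\le C\|D^{1/2}w\|$, so $B\chi=D^{1/2}\psi_0$ for some $\psi_0\in\ell^2(E)$. By (27),

$$
\nu|\langle\psi,w\rangle|\le C\delta\,\|\nu(D+\nu)^{-1}\psi_0\| .
$$

The last norm tends to zero with $\nu$, because $D$ is nonnegative and injective.

Fix $\nu$ so that the third term of (28) is at most $g\delta$ in modulus. At $\sigma=\delta\chi$, the first two terms sum to at least $4g\delta$. By (27), we can fix $t_1$ so that their sum stays above $3g\delta$. For small $\eta$ we then have $\dot P\ge g\delta$, and hence $P(t_1/\delta)\ge gt_1$. But $|P|\le C_\nu\eta$, which is a contradiction for small $\eta$. ∎

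For $|g|\ge2d$, the mechanism is a drift of the relative phase between the two diagonals of the square. By (27), the site densities barely change as it sets in, so a plot of amplitudes would not reveal it.

### F. The equation without averaging

Ordinary averaging compares (2) and (3) only for limited times. For definite compactons much more is true.

**Result 5.** *Let $A$ be definite, with all parameters except $\varepsilon$ fixed. There are $c,C>0$ such that, if $\varepsilon\le c$ and $\operatorname{dist}v(0)\le c$, the solution of the exact system (2) satisfies*

$$
\operatorname{dist}v(t)\le C\big(\operatorname{dist}v(0)+\varepsilon\big)\qquad\text{for }|t|\le e^{c/\varepsilon}.
$$

We use Neishtadt's iteration [9]; see [16] for infinite-dimensional versions. Regard $v$ and $\bar v$ as independent variables in $\ell^2\times\ell^2$. Then $\mathcal H$ is entire, with gradient bounded on balls. Let $|W|_r$ be the supremum of $\|\nabla W\|$ over the complex ball of radius $r$ and all real $t$. Start with $r$ large enough that the ball of radius $r-3$ contains a neighborhood of the orbit of $A$.

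Consider a Hamiltonian $Z+W$, with $Z$ autonomous and $W$ of zero time average. Let $X$ be the periodic primitive $\int_0^tW\,dt'$, so that $|X|_r\le C\varepsilon|W|_r$. Let $\Phi^s$ be its Hamiltonian flow at frozen $t$. The map $\Phi^1$ transforms $Z+W$ into $Z+W'$, where

$$
W'=\int_0^1\{Z+sW,X\}\circ\Phi^s\,ds .
$$

If $\varepsilon|W|_r/h$ is small, Cauchy's estimates give

$$
|W'|_{r-h}\le C\varepsilon h^{-1}|W|_r\big(|Z|_r+|W|_r\big).
$$

We then add the mean of $W'$ to $Z$ and repeat.

Begin with $Z=H$ and $h=1$, which leaves $W'=O(\varepsilon)$. Next perform $\lfloor1/(C_1\varepsilon)\rfloor$ steps with $h=C_1\varepsilon$, where $C_1$ is so large that each step halves the oscillating part. The corrections sum geometrically. The total change of variables is $O(\varepsilon)$-close to the identity. It preserves $N$, because every generator is gauge invariant. In the new variables,

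$$
|Z-H|_{r-2}\le C\varepsilon,\qquad |W|_{r-2}\le Ce^{-c_1/\varepsilon}.
$$

Thus $|\dot Z|\le Ce^{-c_1/\varepsilon}$ along solutions. By gauge invariance, $Z-H$ differs from its value at $A$ by at most $C\varepsilon\operatorname{dist}v$. While the solution is near the orbit, (9) therefore gives

$$
\operatorname{dist}^2v(t)\le C\operatorname{dist}^2v(0)+C\varepsilon\big[\operatorname{dist}v(t)+\operatorname{dist}v(0)\big]+C|t|e^{-c_1/\varepsilon}.
$$

A continuity argument yields the stated bound, and returning to the original variables costs $O(\varepsilon)$. ∎

Since $|u_x|^2=(z/\alpha)|v_x|^2$, this controls the physical densities throughout the modulation period.

## V. Conclusions & Future Challenges

We have shown that SNLM lattices carry orbitally stable compactons of arbitrary size and topological charge, including knotted rings in three dimensions. These states last for exponentially long times in the modulated equation.

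For the planar cell states of [4] with $\gamma_0>0$, the results are as follows, for every $j$. Here $g=\gamma_0z_j/(\alpha\kappa)$, and $g_2$ and $g_4$ are determined by (12) and (13).

| Compacton | Proved stable | Proved unstable |
|---|---|---|
| Single site | $g>4$ | $g<4$ |
| Two sites, in phase | $3<g<g_2$ | $g<3$ or $g>g_2$ |
| Four sites, symmetric | $2<g<g_4$ | $g<2$ or $g>g_4$ |
| Four-site vortex | never stable | all $g$ |
| Two sites, out of phase | no case proved | $g<5$, $g\ne1$ |
| Four sites, antisymmetric | no case proved | $g<6$, $g\ne2$ |

Restabilization of in-phase states thus occurs in a bounded window of couplings. For an experiment, (15) predicts that a cell state inside the band, prepared with a small relative deficit $\delta$ of atoms or optical power, survives for a time of about $1/(\kappa\Gamma\delta)$ in the SNLM limit.

Several cases are not settled here. They include the equality cases in the table and the five-site state of [4], which is not flat. They also include the nonlinear stability of out-of-phase states above the band, where the energy is indefinite. Finally, the constants in Result 5 depend on $j$, and estimating them would show how fast the modulation must be to realize vortices of high charge.

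## References

[1] F. Kh. Abdullaev, P. G. Kevrekidis and M. Salerno, Phys. Rev. Lett. **105**, 113901 (2010).

[2] P. Rosenau and J. M. Hyman, Phys. Rev. Lett. **70**, 564 (1993).

[3] *Compacton matter waves in binary Bose gases under strong nonlinear management*, arXiv:1412.7251; *Binary matter-wave compactons induced by inter-species scattering length modulations*, arXiv:1801.00135; *Compacton existence and spin-orbit density dependence in Bose-Einstein condensates*, arXiv:2212.13516.

[4] J. D'Ambroise, M. Salerno, P. G. Kevrekidis and F. Kh. Abdullaev, Phys. Rev. A **92**, 053621 (2015); arXiv:1508.03008.

[5] M. Öster and M. Johansson, Physica D **238**, 88 (2009); arXiv:0805.3814.

[6] C. Shi, R. Parker, P. G. Kevrekidis and M. I. Weinstein, *Stability theory of flat band solitons in nonlinear wave systems*, arXiv:2511.05671.

[7] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

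[8] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[9] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[10] J. Yang, B. A. Malomed and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999); D. E. Pelinovsky and J. Yang, Proc. R. Soc. Lond. A **458**, 1469 (2002).

[11] T. J. Alexander, A. A. Sukhorukov and Yu. S. Kivshar, Phys. Rev. Lett. **93**, 063901 (2004).

[12] D. E. Pelinovsky, P. G. Kevrekidis, D. J. Frantzeskakis and V. Zharnitsky, Phys. Rev. E **70**, 047604 (2004).

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Theorem 5.1.3.

[14] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), Sec. 15.

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 11.

[16] F. Castella, P. Chartier, F. Méhats and A. Murua, Found. Comput. Math. **15**, 519 (2015); K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003).
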